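\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,bm}

\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\im{\mathop{\rm Im}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{{\bm\mu}}

\title{Holonomy $U^*(2m)$ by quaternionic division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\noindent {\bf Abstract} We give a short proof of Hitchin's theorem that a quaternionic K\"ahler manifold with a Killing field carries, away from the zeros of the moment section, a torsion-free connection with holonomy in $U^*(2m)=SL(m,\K)\cdot U(1)$. The connection is obtained by dividing one quaternion by another, and it is verified in one line.
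\vskip .25cm

\section{Introduction}
This note is about a passage from Riemannian to affine geometry. A Killing field on a quaternionic K\"ahler manifold has a moment section $\m$, an imaginary quaternion at each point, and where $\m\ne 0$ its direction is an almost complex structure $I$. Battaglia \cite{Batt} proved that $I$ is integrable. Hitchin \cite[Proposition 4]{Hit} showed that much more is true: $I$ belongs to a unique torsion-free connection which preserves the quaternionic structure and has holonomy in $U^*(2m)$. This theorem is the source of the examples in \cite{Hit}, and it is essentially a case of an earlier result of Joyce \cite{Joy} on twistor functions.

The existing proofs start from the classification of all torsion-free connections preserving a quaternionic structure \cite{Sal},\cite{AM}, and look for the right one in the family. Hitchin takes a frame adapted to $\m$, splits the moment equation into three components, derives two equations for one unknown $1$-form, checks that they are consistent and solves them. Joyce selects the connection by a volume form and then calculates that $I$ is parallel; Hasegawa \cite{Has} has recently given a detailed account of this route. One can also combine Battaglia's result with a theorem of Alekseevsky, Marchiafava and Pontecorvo \cite{AMP}, recalled in \cite{Bor}, which attaches a unique connection to an integrable $I$. That still leaves a parallel volume form to be found.

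Our observation is that there is no equation to solve. The derivative of $\m$ is the imaginary part of a quaternion-linear $1$-form $h$, and $h$ remains quaternion-linear when it is divided on the right by $\m$. The quotient, up to a constant, is the form by which the Levi-Civita connection has to be changed. We need no adapted frame or connection matrix, no classification of connections and no integrability theorem.

We begin with the group $U^*(2m)$ and a direct proof of uniqueness, and then give the construction. The last section is independent of these arguments. It treats the other general result of \cite{Hit}, the vanishing of the plurigenera, using the first Bianchi identity in place of the decomposition of the curvature tensor. The results themselves are due to the authors above, and only the proofs are offered as new.

\section{The holonomy group $U^*(2m)$}
Let $M$ be a manifold of dimension $4m$ with tangent bundle $T$, and let $Q\subset \mathop{\rm End}T$ be a subbundle spanned locally by $I_1,I_2,I_3$ satisfying the quaternion relations. Then $\HH=\R\oplus Q$ is a bundle of algebras isomorphic to $\K$, and $T$ is a left $\HH$-module. Conjugates, real and imaginary parts, norms and inverses will all be taken in $\HH$.

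Suppose $I$ is a section of $Q$ with $I^2=-1$, and write $\C=\R\oplus\R I$. An automorphism of a tangent space which preserves $Q$ and $I$ acts on $Q$ as a rotation about $I$, so it is the product of some $e^{\theta I}$ and an element of $GL(m,\K)$. It preserves volume exactly when this element lies in $SL(m,\K)$. Thus a connection which preserves $Q$, $I$ and a volume form has holonomy in
$$U^*(2m)=SL(m,\K)\cdot U(1).$$
A manifold with a torsion-free connection of this kind is a {\it $U^*(2m)$-manifold}. For $m=1$ the group is $U(2)$, and we follow \cite{Hit} in requiring also that the K\"ahler metric should have zero scalar curvature.

The following fact is known \cite{AMP}, but it has an elementary proof.

\begin{lemma}\label{unique}
At most one torsion-free connection preserves both $Q$ and $I$.
\end{lemma}
\begin{prf}
The difference $B(Z,Y)=B_ZY$ of two such connections is symmetric and $\C$-linear in $Y$, hence $\C$-bilinear. Take a unit $J\in Q$ anticommuting with $I$. Then $[B_Z,J]$ lies in $Q$ and anticommutes with $I$, so
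$$B(Z,JY)-JB(Z,Y)=\beta(Z)JY$$
with $\beta(Z)\in \C$. As functions of $Z$, the first term on the left is $\C$-linear and the second is antilinear. Taking $\C$-linear parts and putting $W=JY$ gives $B(Z,W)=\lambda(Z)W$, where $\lambda$ is the $\C$-linear part of $\beta$. By symmetry $\lambda(Z)W=\lambda(W)Z$, and since $\dim_{\C}T\ge 2$ this forces $\lambda=0$.
\end{prf}

\section{From quaternionic K\"ahler to holonomy $U^*(2m)$}
Now let $g$ be a quaternionic K\"ahler metric on $M$, so that the elements of $Q$ are skew-adjoint and the Levi-Civita connection $\nabla$ preserves $Q$. Let $\nu$ be the volume form. In dimension four, $g$ is taken to be Einstein with vanishing self-dual Weyl tensor $W^+$, and $Q=\Lambda^2_+$.

A {\it moment section} for a Killing field $X$ is a section $\m$ of $Q$ such that
\begin{equation}\label{mom}
\nabla_Z\m=\sum_i g(I_iX,Z)\,I_i .
\end{equation}
When the scalar curvature is non-zero there is exactly one \cite{GL}, but we shall use only the equation. On the open set $M_0$ where $\m\neq 0$ we write $\m=fI$, with $f=\vert\m\vert$.

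The right hand side of (\ref{mom}) is the imaginary part of the quaternionic Hermitian product of $Z$ with $X$,
$$h(Z)=g(X,Z)+\sum_i g(I_iX,Z)\,I_i .$$
This is characterized by $\langle h(Z),p\rangle=g(Z,pX)$ for all $p\in\HH$, so it is globally defined. It is also {\it $\HH$-linear}, meaning that $h(qZ)=qh(Z)$, because
$$\langle h(qZ),p\rangle=g(Z,\bar qpX)=\langle h(Z),\bar qp\rangle=\langle qh(Z),p\rangle .$$

\begin{prp}\label{main}
There is exactly one torsion-free connection on $M_0$ which preserves $Q$ and $I$, namely
\begin{equation}\label{conn}
D_ZY=\nabla_ZY+a(Z)Y+a(Y)Z,\qquad a=-\tfrac12\,h\,\m^{-1}.
\end{equation}
It preserves the volume form $f^{-(2m+2)}\nu$, and so has holonomy in $U^*(2m)$. For $m=1$ it is the Levi-Civita connection of $f^{-2}g$, which is a scalar-flat K\"ahler metric.
\end{prp}

\begin{prf}
The added term in (\ref{conn}) is symmetric, so $D$ is torsion-free. The form $a$ is $\HH$-linear because $h$ is, so the endomorphism $Y\mapsto a(Y)Z$ commutes with $\HH$. Hence $Dq=\nabla q+[a,q]$ for any section $q$ of $Q$, and $D$ preserves $Q$.

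Put $\alpha=\re a$. Since $h=-2a\m$ and $\bar\m=-\m$, equation (\ref{mom}) reads $\nabla\m=(h-\bar h)/2=-a\m-\m\bar a$. Therefore
\begin{equation}\label{key}
D\m=(-a\m-\m\bar a)+(a\m-\m a)=-2\alpha\,\m .
\end{equation}
Differentiating $\m^2=-f^2$ now gives $d\log f=-2\alpha$, and so $I=\m/f$ is parallel.

For the volume form we take the trace of $D_Z-\nabla_Z$. The map $Y\mapsto a(Z)Y$ has trace $4m\,\alpha(Z)$. The map $Y\mapsto a(Y)Z$ is a composite $T\to\HH\to T$. Composing in the opposite order gives $q\mapsto a(qZ)=q\,a(Z)$, which has trace $4\alpha(Z)$. Thus
$$D\nu=-(4m+4)\,\alpha\otimes\nu=(2m+2)\,d\log f\otimes\nu$$
and $f^{-(2m+2)}\nu$ is parallel. Uniqueness is Lemma \ref{unique}.

Finally let $m=1$. The identity $g(Y,Y)^2=\nu(Y,I_1Y,I_2Y,I_3Y)$ shows that the metric $f^{-2}g$ is determined by $Q$ and $f^{-4}\nu$. It is therefore parallel for $D$, and so K\"ahler. On a K\"ahler surface of scalar curvature $s$ the eigenvalues of $W^+$ are $s/6,-s/12,-s/12$ \cite{Der}. The condition $W^+=0$ is conformally invariant, so $s=0$.
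\end{prf}

\begin{rmks}

\noindent 1. An $\HH$-linear form is determined by its real part: $a=\alpha-\sum_i(\alpha\circ I_i)I_i$. Substituting this in (\ref{conn}) gives the classical eight-term formula for a change of quaternionic connection \cite{Sal},\cite{AM}, whose analogy with a projective change is well known (see for example \cite{HS}). With $\alpha=-d\log f/2$ we recover the expression in \cite{Hit}. The saving comes from working with $a$ rather than $\alpha$, since $a$ can be multiplied by a quaternion.

\noindent 2. For the existence of $D$ we used only that $\nabla$ is torsion-free and preserves $Q$ and $\nu$, and that $\nabla\m$ is the imaginary part of an $\HH$-linear form. By the previous remark the last condition says that $\nabla\m=\sum_i(\eta\circ I_i)I_i$ for some $1$-form $\eta$, which is the twistor equation \cite[Section 3.1]{Has}. So the same lines prove Joyce's theorem for a nowhere vanishing twistor function. They also apply to indefinite metrics, and hence to all the quaternionic K\"ahler manifolds which Haydys's correspondence \cite{Hay} produces from hyperk\"ahler ones.

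\noindent 3. Formula (\ref{conn}) involves no choices, so $D$ is invariant under any isometry which preserves $Q$, $X$ and $\m$. When the scalar curvature is non-zero, the uniqueness of $\m$ shows that this includes the action generated by $X$.
\end{rmks}

\begin{ex}
Take the flat space $\K^m$ of row vectors $x$, with $X=x\xi$ for a matrix $\xi=-\xi^*$. Then $h(Z)=-Z\xi x^*$, and $\m=-x\xi x^*/2$ is a moment section. On the set $x\xi x^*\ne0$ the connection is given by
$$a(Z)=-Z\xi x^*\,(x\xi x^*)^{-1}.$$
The standard flat connection is a different one which also preserves $Q$, and it has trivial holonomy. So uniqueness has to refer to the given complex structure $I$, as it does in the proof in \cite{Hit}.
\end{ex}

\section{Compact $U^*(2m)$-manifolds}
A $U^*(2m)$-manifold is a complex manifold, since $I$ is parallel for a torsion-free connection $D$. Its curvature has the form $R=R'+\sigma I$, where $R'$ takes values in $\mathfrak{sl}(m,\K)$ and $\sigma$ is a real $2$-form. The connection induced on the canonical bundle $K_M$ is unitary, and is compatible with the holomorphic structure because $D$ has no torsion. Its curvature is $-2mi\sigma$, so $\sigma$ is a non-zero constant multiple of the Ricci form. The next statement is \cite[Proposition 2]{Hit}.

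\begin{prp}
If $M$ is a compact connected $U^*(2m)$-manifold whose Ricci form is not identically zero, then $K_M^N$ has no non-zero holomorphic section for any $N\ne0$.
\end{prp}

\begin{prf}
The main step is \cite[Lemma 3]{Hit}, which is proved there from Salamon's description of the curvature. We prove it directly.

\begin{lemma}
If $m>1$ then $\sigma$ is invariant under $I$ and under every unit $J\in Q$ which anticommutes with $I$.
\end{lemma}
\noindent{\bf Proof:} Let $u,v,w\in T^{1,0}$. The curvature preserves types and $J$ interchanges them. Separating the first Bianchi identity into types shows that $R(u,v)$ vanishes on $T^{0,1}$, and taking the trace gives $\sigma(u,v)=0$. So $\sigma$ has type $(1,1)$. The same separation shows that $R(u,Jv)w$ is symmetric in $u,w$ and that $R(u,Jv)Jw$ is symmetric in $v,w$. Now $[R,J]=2\sigma IJ$, so
$$J^{-1}R(u,Jv)Jw-R(u,Jv)w=-2i\,\sigma(u,Jv)\,w .$$
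Skew-symmetrizing in $u,v,w$ annihilates both terms on the left, and leaves
$$b(u,v)w+b(v,w)u+b(w,u)v=0,\qquad b(u,v)=\sigma(u,Jv)+\sigma(Ju,v).$$
As $2m>2$ we may choose $w$ outside the span of $u$ and $v$, so $b=0$ on $T^{1,0}$. By conjugation $b=0$ on $T^{0,1}$, and $b$ vanishes on vectors of opposite type because $\sigma$ has type $(1,1)$. Hence $\sigma$ is $J$-invariant. \hfill$\Box$
\vskip .25cm

The rest is as in \cite{Hit}. Choose a metric for which $Q$ is skew-adjoint, and let $\omega$ be the Hermitian form of $I$. The isometry $J$ fixes $\sigma$ and reverses $\omega$, so $\langle\sigma,\omega\rangle=0$. For $m=1$ we use the K\"ahler metric, and this equation is the vanishing of its scalar curvature. If $\phi$ is a holomorphic section of $K_M^N$, the curvature term in the Bochner formula \cite{Kob} is a multiple of $\langle\sigma,\omega\rangle$, and so
$$\sum_{j,k}g^{j\bar k}\,\partial_j\partial_{\bar k}\vert\phi\vert^2=\sum_{j,k}g^{j\bar k}\langle D_j\phi,D_k\phi\rangle\ge0 .$$
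By the maximum principle $\vert\phi\vert$ is constant, and then $D\phi=0$. If $\phi\ne0$ it follows that $K_M^N$ is flat, so that $\sigma=0$.
\end{prf}

\end{document}
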